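# Two-sided confidence intervals over arbitrary convex classes: attaining the Armstrong–Kolesár bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armstrong and Kolesár found the smallest expected length, at one prescribed function, of a confidence set for a linear functional over a convex class. We extend their result from one function to any convex subclass, and to all members of any nested family at once. No symmetry or smoothness is assumed. At the 95% level we construct an interval that is at least 76% efficient on any given convex subclass. The previous guarantee, 71.7%, required centrosymmetry and is sharp for fixed-length affine intervals. On nested families we come within a factor 2.4 of optimal, whatever the number of classes. As the error level α tends to zero, both factors tend to one, and we determine the best possible second-order terms, including their constants.

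## 1. Setting and previous results

We use the model of Armstrong and Kolesár [1], scaled to unit noise:
$$Y=Kf+\varepsilon,\qquad f\in\mathcal F .$$
Here $\mathcal F$ is convex, $K$ is a linear map into a Hilbert space $\mathcal Y$, and $\varepsilon$ is standard Gaussian noise on $\mathcal Y$. The target $L$ is a linear functional, not constant on $\mathcal F$. A confidence set $C$ (jointly measurable, possibly randomized) is *honest* if $P_f(Lf\in C)\ge1-\alpha$ for all $f\in\mathcal F$. Its Lebesgue measure is $|C|$.

Throughout, $0<\alpha<1/2$, $\xi\sim N(0,1)$, $\bar\Phi=1-\Phi$, $z_q=\Phi^{-1}(q)$ and $z=z_{1-\alpha}$. Put
$$H(x)=E(x+\xi)_+=x\Phi(x)+\phi(x),\qquad m(\tau)=E\min\{(z+\xi)_+,\tau\}=H(z)-H(z-\tau).$$
For $g\in\mathcal F$ define the local moduli
$$\omega_g^\pm(\delta)=\sup\{\pm(Lf-Lg):f\in\mathcal F,\ \|K(f-g)\|\le\delta\},\qquad \Omega_g=\omega_g^++\omega_g^-.$$
They are nonnegative, nondecreasing and concave in $\delta$. For a nonempty convex $\mathcal G\subseteq\mathcal F$, set
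$$\ell(g)=E\big[\Omega_g(z+\xi);\,z+\xi>0\big],\qquad B(\mathcal G)=\sup_{g\in\mathcal G}\ell(g),\qquad R(\mathcal G)=\inf_{C\text{ honest}}\ \sup_{g\in\mathcal G}E_g|C|.$$
The two-sided problem is to determine and attain $R(\mathcal G)$. The best results I know of are the following.

**One function.** Theorem 3.1 of [1] solves the one-sided problem for any convex $\mathcal G$. The two-sided Theorem 3.2 of [1] covers only singletons: under an attainment condition, $R(\{g\})=\ell(g)$. This gives the lower bound $R(\mathcal G)\ge B(\mathcal G)$, but the optimal set depends on $g$.

**Centrosymmetric classes.** Suppose $\mathcal F=-\mathcal F$ and $\mathcal F-g=\mathcal F$. Corollary 3.3 of [1] compares $\ell(g)$ with the length of Donoho's optimal fixed-length affine interval [5]. By [2, Theorem C.7], the efficiency of that interval is at least $m(z_{1-\alpha/2})/z_{1-\alpha/2}$, and this bound is sharp. It equals 71.7% at $\alpha=0.05$, and $1-(\phi(0)+o(1))/z$ as $\alpha\to0$.

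**General and nested classes.** Let $\bar\omega(\delta)=\sup_{g\in\mathcal G}\max_\pm\omega_g^\pm(\delta)$. Cai and Low [3] prove $R(\mathcal G)\ge(\frac12-\alpha)\bar\omega(z)$. At $\alpha=0.05$ they attain expected length at most $c\,\bar\omega(z_{1-\alpha/2})$, with $c=8$ for one class and $c=16$ simultaneously on nested classes. Kwon and Kwon [7] obtain a smaller $c$ for a moderate number $J$ of classes. Their constant grows like $\sqrt{\log J}$ and equals $4.14$ at $J=1000$.

The arguments of [1, 2, 4] improve the lower bound to about $0.717\,\bar\omega(z_{0.975})$. Even with it, the ratio to $R(\mathcal G)$ certified on arbitrary nested families is about 22. For one class, this route cannot certify a ratio below 2.79, because the unrestricted normal mean forces $c\ge2$.

## 2. New results

Let $\Gamma_\alpha$ be the supremum of $R(\mathcal G)/B(\mathcal G)$ over all models and all convex $\mathcal G\subseteq\mathcal F$ with $B(\mathcal G)<\infty$. (If $B(\mathcal G)=\infty$, then $R(\mathcal G)=\infty$.)

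**Theorem 1 (any convex class).**

(a) Let $\alpha=0.05$. For all convex $\mathcal G\subseteq\mathcal F$ there is an honest interval $I$, the intersection of four affine one-sided intervals, such that
$$B(\mathcal G)\le R(\mathcal G)\le\sup_{g\in\mathcal G}E_g|I|\le B(\mathcal G)/0.76 .$$

(b) As $\alpha\to0$,
$$\Gamma_\alpha=1+\Big(\frac12+o(1)\Big)\frac{\log z}{z^2}.$$

A *chain* is a family $\mathfrak C$ of nonempty convex subsets of $\mathcal F$, each with finite $B$, that is totally ordered by inclusion. It may be uncountable. Let $\Gamma_\alpha^{\rm nest}$ be the supremum, over all models and chains, of
$$\inf_{C\text{ honest}}\ \sup_{\mathcal G\in\mathfrak C}\ \frac{\sup_{g\in\mathcal G}E_g|C|}{B(\mathcal G)} .$$

**Theorem 2 (all classes of a chain at once).**

(a) Let $\alpha=0.05$. For every chain there is one honest interval $C$ such that
$$\sup_{g\in\mathcal G}E_g|C|\le2.4\,B(\mathcal G)\le 2.4\,R(\mathcal G)\qquad\text{for every }\mathcal G\in\mathfrak C.$$

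(b) As $\alpha\to0$,
$$\Gamma^{\rm nest}_\alpha=1+\Big(\frac52+o(1)\Big)\frac{\log z}{z^2}.$$

All upper bounds are attained by nonrandomized intervals. The lower bounds hold for all confidence sets. Three consequences follow.

* **The centrosymmetric guarantee improves.** If $\mathcal F=-\mathcal F$, then $\Omega_g\le\Omega_0$ for all $g$: replace a pair $f,f'$ by $\pm(f-f')/2$. So $B(\mathcal F)=\ell(0)$. Theorem 1 gives an interval whose expected length at *every* $f\in\mathcal F$ is at most $\ell(0)/0.76$. As $\alpha\to0$, the worst-case efficiency loss falls from order $1/z$ to order $\log z/z^2$.
* **Nested adaptation is asymptotically free.** Measured against $R(\mathcal G)$, as in [3], the best universal adaptation factor lies between $\Gamma_\alpha^{\rm nest}/\Gamma_\alpha$ and $\Gamma_\alpha^{\rm nest}$. It is therefore $1+\Theta(\log z/z^2)$.
* **The moduli cannot determine $R$ more accurately.** Section 6 gives two classes with identical moduli whose values of $R$ differ by the factor in Theorem 1(b).

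The method also gives an exact two-sided version of Theorem 3.1 of [1]. Write $q_{g,\beta}$ for the $\beta$-quantile under $g$.

**Proposition 3.** Fix weights $\pi_\pm\ge0$ and $\alpha_\pm,\beta_\pm\in(0,1)$ with $\delta_\pm=z_{1-\alpha_\pm}+z_{\beta_\pm}>0$. Among intervals $[-U^-,U^+]$ with $P_f(\pm Lf>U^\pm)\le\alpha_\pm$ for all $f\in\mathcal F$,
$$\min\ \sup_{g\in\mathcal G}\sum_\pm\pi_\pm\,q_{g,\beta_\pm}(U^\pm\mp Lg)=\sup_{g\in\mathcal G}\sum_\pm\pi_\pm\,\omega_g^\pm(\delta_\pm).$$
Terms of weight zero are omitted. When the value is finite, affine endpoints attain it.

Taking $\pi_+=0$ recovers the optimal one-sided value in [1], without assuming that the modulus is attained.

**Scope.** I do not determine $\Gamma_\alpha$ at a fixed level. For the unrestricted normal mean the usual interval is minimax, so $R=2z_{1-\alpha/2}$ and $B=2H(z)$. Hence 0.76 cannot be replaced by 0.85. Also, 0.76 is a worst-case guarantee: in particular problems the fixed-length interval can be shorter than the interval of Theorem 1(a).

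**Standard tools.** We use the following facts.

* *Sudakov–Fernique inequality with means* [9]. If Gaussian vectors $X,X'$ have equal means and $\operatorname{Var}(X_i-X_j)\ge\operatorname{Var}(X_i'-X_j')$ for all $i,j$, then $E\min_iX_i\le E\min_iX_i'$.
* *Gaussian Poincaré and isoperimetric inequalities.* A $\lambda$-Lipschitz function of a standard Gaussian vector has variance at most $\lambda^2$. It exceeds its median by more than $\lambda x$ with probability at most $\bar\Phi(x)$.
* For $c>0$ and $x\ge0$,
$$\bar\Phi(c+x)\le\bar\Phi(c)e^{-cx},\qquad\text{and hence}\qquad H(-c)\le\bar\Phi(c)/c.\tag{1}$$

## 3. The lower bound and a duality lemma

We first recall the argument of Pratt [8] and [1], which needs no attainment condition. Fix $g$ and let
$$d(\theta)=\inf\{\|K(f-g)\|:f\in\mathcal F,\ Lf=\theta\}.$$
For honest $C$, the Neyman–Pearson lemma gives $P_g(\theta\in C)\ge\Phi(z-d(\theta))=P(z+\xi>d(\theta))$. For $\delta>0$, convexity shows that $\{\theta:d(\theta)<\delta\}$ is an interval of length $\Omega_g(\delta)$. By Fubini's theorem,
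$$E_g|C|\ge\int\Phi(z-d(\theta))\,d\theta=\ell(g).\tag{2}$$
Thus $R\ge B$.

The next lemma is a joint version of the duality between moduli and affine estimators in [1, 5, 6]. Several moduli are dualized at a common $g$.

**Lemma 4.** Take finitely many signs $\varsigma_i$, weights $p_i>0$ and radii $\delta_i>0$. Suppose
$$V=\sup_{g\in\mathcal G}\sum_ip_i\,\omega_g^{\varsigma_i}(\delta_i)<\infty .$$
Then there are $\kappa_i\in\mathbb R$ and $v_i\in\mathcal Y$ such that $s_i(f)=\kappa_i+\langle v_i,Kf\rangle-\varsigma_iLf$ is nonnegative on $\mathcal F$ and
$$\sum_ip_i\big(s_i(g)+\delta_i\|v_i\|\big)\le V\qquad(g\in\mathcal G).\tag{3}$$
Moreover, if $g_n$ is a maximizing sequence for $V$, then
$$\delta_i\|v_i\|\le\omega^{\varsigma_i}_{g_n}(\delta_i)+o(1).\tag{4}$$

*Proof.* For $x=(x_i)$ with $x_i\in\mathcal Y$, define
$$\Psi(x)=\sup\Big\{\sum_ip_i\varsigma_iL(f_i-g):\ g\in\mathcal G,\ f_i\in\mathcal F,\ \|K(f_i-g)-x_i\|\le\delta_i\Big\}.$$
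This function is concave and $\Psi(0)=V$. Taking $f_i=g$ shows that $\Psi\ge0$ near $0$. A concave function that is finite at $0$ and bounded below near $0$ is nowhere $+\infty$, is continuous at $0$, and has a supergradient there. So there are $v_i$ with
$$\Psi(x)\le V+\sum_ip_i\langle v_i,x_i\rangle\quad\text{for all }x.$$

Given $g$ and the $f_i$, choose $x_i=K(f_i-g)-\delta_iv_i/\|v_i\|$, omitting the last term if $v_i=0$. This gives
$$\sum_ip_i\big[\varsigma_iL(f_i-g)-\langle v_i,K(f_i-g)\rangle+\delta_i\|v_i\|\big]\le V.$$
Take the supremum over each $f_i$. It follows that $\kappa_i=\sup_{f\in\mathcal F}(\varsigma_iLf-\langle v_i,Kf\rangle)$ is finite, that $s_i\ge0$, and that (3) holds.

Next, $\varsigma_iL(f-g)=s_i(g)-s_i(f)+\langle v_i,K(f-g)\rangle$. Hence every gap $s_i(g)+\delta_i\|v_i\|-\omega_g^{\varsigma_i}(\delta_i)$ is nonnegative. By (3), these gaps tend to zero along $g_n$. This proves (4). ∎

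*Proof of Proposition 3.* Apply Lemma 4 with weights $\pi_\pm$ and radii $\delta_\pm$, and put
$$U^\pm=\kappa_\pm+\langle v_\pm,Y\rangle+z_{1-\alpha_\pm}\|v_\pm\|.$$
The error constraints hold because $s_\pm\ge0$. The quantiles equal $s_\pm(g)+\delta_\pm\|v_\pm\|$, so (3) gives the upper bound.

Conversely, let $t<\omega_g^+(\delta_+)$. By shrinking toward $g$, we can find $f\in\mathcal F$ with $Lf-Lg>t$ and $\|K(f-g)\|<\delta_+$. For any $U^+$ satisfying the error constraint, the Neyman–Pearson lemma gives
$$P_g(U^+-Lg\le t)\le P_g(U^+<Lf)<\Phi(\delta_+-z_{1-\alpha_+})=\beta_+.$$
So $q_{g,\beta_+}(U^+-Lg)\ge\omega_g^+(\delta_+)$. The other sign is identical. ∎

## 4. Upper bounds for one class

The benchmark $\ell(g)$ averages the modulus over the random radius $z+\xi$. An affine endpoint uses only one radius. We use several, chosen by quantizing $\xi$.

A *design* is a partition of $\mathbb R$ into intervals $Q_1,\dots,Q_N$ of positive length, together with critical values $c_i>0$. Put
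$$p_i=P(\xi\in Q_i),\qquad \mu_i=E[\xi\mid\xi\in Q_i],\qquad \delta_i=c_i+\mu_i+\frac{H(-c_i)}{p_i},\qquad a=2\sum_i\bar\Phi(c_i).$$
We require $\delta_i>0$, and write $c_*=\min_i c_i$ and $\delta_*=\min_i\delta_i$. Define
$$V(\mathcal G)=\sup_{g\in\mathcal G}\sum_ip_i\Omega_g(\delta_i),\qquad A=\max_k\frac{\sum_ip_i\min(\delta_i,\delta_k)}{m(\delta_k)} .$$

**Lemma 5.** $V(\mathcal G)\le A\,B(\mathcal G)$.

*Proof.* Fix $g$ with $\ell(g)<\infty$. Interpolate linearly between $(0,0)$ and the points $(\delta_k,\Omega_g(\delta_k))$, and continue as a constant. The resulting function is concave, nondecreasing and at most $\Omega_g$. It therefore equals $\sum_k\lambda_k\min(\cdot,\delta_k)$ with $\lambda_k\ge0$. Thus
$$\sum_ip_i\Omega_g(\delta_i)=\sum_k\lambda_k\sum_ip_i\min(\delta_i,\delta_k)\le A\sum_k\lambda_km(\delta_k)\le A\,\ell(g).\qquad∎$$

The case $N=1$ is the concavity argument of [2, 4].

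Now suppose $V=V(\mathcal G)<\infty$. Apply Lemma 4 to the $2N$ indices $(i,\pm)$, and define
$$U^\pm=\min_i\big\{\kappa_i^\pm+\langle v_i^\pm,Y\rangle+c_i\|v_i^\pm\|\big\},\qquad I=[-U^-,U^+].$$
The interval is empty if its endpoints cross.

**Lemma 6.**

1. $\max_i\|v_i^+\|+\max_i\|v_i^-\|\le V/\delta_*$. In particular, $|I|$ is a $(V/\delta_*)$-Lipschitz function of finitely many independent standard normal coordinates of $\varepsilon$.
2. For $f\in\mathcal F$ and $u\ge0$, $\ P_f\big(Lf\notin[-U^--u,\,U^++u]\big)\le a\,e^{-c_*\delta_*u/V}$.
3. For $g\in\mathcal G$, $\ E_g|I|\le V$.

*Proof.* (1) By (4) and concavity, $\|v_i^\pm\|\le\omega_{g_n}^\pm(\delta_*)/\delta_*+o(1)$. Add the bounds for the two signs and use $\Omega_{g_n}(\delta_*)\le V$.

(2) Under $f$,
$$X^\pm:=U^\pm\mp Lf=\min_i\big\{s_i^\pm(f)+c_i\|v_i^\pm\|+\langle v_i^\pm,\varepsilon\rangle\big\}.$$
Since $s_i^\pm\ge0$, we have $P_f(X^\pm<-u)\le\sum_i\bar\Phi(c_i+u/\|v_i^\pm\|)$, where terms with $v_i^\pm=0$ are omitted. Now apply (1) and part 1.

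(3) Take $f=g$ and suppress the sign. Since $\|v_i-v_j\|\ge\big|\|v_i\|-\|v_j\|\big|$, the Sudakov–Fernique inequality gives
$$EX\le E\min_i\{s_i(g)+\|v_i\|(c_i+\xi)\}\le\sum_ip_i\{s_i(g)+\|v_i\|(c_i+\mu_i)\}.$$
The second step chooses index $i$ on the event $\xi\in Q_i$. Because $s_i\ge0$, we also have $E(-X)_+\le\sum_i\|v_i\|H(-c_i)$. Adding these bounds,
$$E(X)_+\le\sum_ip_i\big(s_i(g)+\delta_i\|v_i\|\big).$$
Finally $|I|\le(X^+)_++(X^-)_+$, and (3) applies. ∎

So any design with $a\le\alpha$ gives an honest interval with $\sup_{g\in\mathcal G}E_g|I|\le A\,B(\mathcal G)$.

### Proof of Theorem 1(a)

Take $Q_1=(-\infty,0.8]$ and $Q_2=(0.8,\infty)$. Here $z=1.64485$ and $H(z)=1.66575$. The remaining values, rounded, are:

| $i$ | $c_i$ | $\bar\Phi(c_i)$ | $p_i$ | $\mu_i$ | $H(-c_i)$ | $\delta_i$ | $m(\delta_i)$ |
|---|---|---|---|---|---|---|---|
| 1 | 2.06 | 0.019699 | 0.78814 | −0.36756 | 0.007219 | 1.7016 | 1.2945 |
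| 2 | 2.56 | 0.005234 | 0.21186 | 1.36740 | 0.001662 | 3.9352 | 1.6620 |

Thus $a<0.0499$ and $\sum_ip_i\delta_i<2.1750$. Therefore
$$A\le\max\Big\{\frac{1.7017}{1.2944},\frac{2.1750}{1.6619}\Big\}<1.315<\frac1{0.76}.\qquad∎$$

### A design for small α

**Lemma 7.** As $\alpha\to0$, uniformly over $a\in[\alpha z^{-3},\alpha]$, there is a design of level $a$ with $c_*\ge z$, $\delta_*\ge(1-o(1))z$ and
$$A\le1+\frac{\frac12\log z+\log(\alpha/a)+O(1)}{z^2}.$$

*Proof.* Let $h=z^{-1/2}$, and let $T$ be the least multiple of $h$ with $T\ge2\sqrt{\log z}$. Partition $[-T,T]$ into cells of length $h$ and add the two tails. Define $c_i$ by $\bar\Phi(c_i)=ap_i/2$. Then $c_i>z$ and $\delta_i\ge z+\mu_i\ge z-T-1$. By (1),
$$0\le\delta_i-z-\mu_i\le\frac1z\Big(\log\frac{2\alpha}{ap_i}+1\Big).\tag{5}$$
For every $x\in Q_i$ we have $p_i\ge h\,\phi(|x|+1)$. Consequently
$$\sum_ip_i\log\frac1{p_i}\le\log\frac1h-E\log\phi(|\xi|+1)=\tfrac12\log z+O(1).\tag{6}$$

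Fix $\tau>0$. The function $x\mapsto\min(z+x,\tau)$ is 1-Lipschitz, and it is affine on all cells but at most one. On that cell, $E[|\xi-\mu_i|;\xi\in Q_i]\le\max\{h^2,2\phi(T)\}\le1/z$. Hence
$$\sum_ip_i\min(z+\mu_i,\tau)\le E\min(z+\xi,\tau)+1/z\le m(\tau)+1/z.$$
Together with (5) and (6), this gives
$$\sum_ip_i\min(\delta_i,\tau)\le m(\tau)+\frac{\frac12\log z+\log(\alpha/a)+O(1)}z .$$
Set $\tau=\delta_k$ and divide by $m(\delta_k)\ge H(z)-H(T+1)\ge z-T-2$. ∎

Taking $a=\alpha$ proves the upper bound in Theorem 1(b).

## 5. Upper bounds for chains

Following Cai and Low [3], we thin the chain to a geometric sequence of scales. We then show that the logarithm of the selected length concentrates. As a result, the union bound costs a factor that does not depend on the chain.

**Lemma 8.** Fix a design and $\eta,t,x>0$, and put $q=\frac12c_*\delta_*t\,e^{-4x/\delta_*}$. For every chain there is an interval $C$ such that
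$$\sup_{f\in\mathcal F}P_f(Lf\notin C)\le2\bar\Phi(x)+a\Big(1+\frac{\log(1+1/q)}\eta\Big),\tag{7}$$
$$\sup_{g\in\mathcal G}E_g|C|\le(1+2t)\,e^\eta\Big(1+\frac1{2\delta_*^2}\Big)A\,B(\mathcal G)\qquad(\mathcal G\in\mathfrak C).\tag{8}$$

*Proof.* For $j\in\mathbb Z$ let $b_j=e^{j\eta}$. Let $\mathcal H_j$ be the union of the $\mathcal G\in\mathfrak C$ with $V(\mathcal G)\le b_j$. It is convex because the classes are nested, and $V(\mathcal H_j)\le b_j$. Keep only those $j$ for which $\mathcal H_j$ is nonempty. Let $I_j=[-U_j^-,U_j^+]$ be the interval of Section 4 for $\mathcal H_j$, with weight vectors $v_{ij}^\pm$. Define
$$S_j=\max\{|I_j|,b_j/2\},\qquad S=\inf_jS_j,\qquad C=\bigcap_{j:\,b_j\le2S}\big[-U_j^--tS,\ U_j^++tS\big].$$

*Positivity of $S$.* Choose $f^\pm\in\mathcal F$ with $Lf^+>Lf^-$. Then
$$U_j^\pm\ge\pm Lf^\pm-\max_i|\langle v_{ij}^\pm,Y-Kf^\pm\rangle|.$$
Since $\|v_{ij}^\pm\|\le b_j/\delta_*$, the expectations of the last term are summable over $j\le0$. So if the index set is unbounded below, then $\liminf_{j\to-\infty}|I_j|\ge Lf^+-Lf^-$ almost surely. In all cases $S>0$ almost surely.

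*Length.* For indices with $b_j>2S$, the values $S_j$ are bounded away from $S$. So the infimum defining $S$ may be restricted to $b_j\le 2S$, and $|C|\le(1+2t)S$.

Given $\mathcal G\in\mathfrak C$, choose $j$ with $b_{j-1}<V(\mathcal G)\le b_j$. Fix $g\in\mathcal G$ and write $X=|I_j|$ and $b=b_j$. By Lemma 6, $EX\le b$ and $\operatorname{Var}X\le b^2/\delta_*^2$. Using $(y-b/2)_+\le y^2/(2b)$,
$$E_gS\le E\max\{X+b-EX,\ b/2\}=b+E(EX-X-b/2)_+\le b\Big(1+\frac1{2\delta_*^2}\Big).$$
Lemma 5 now gives (8).

*Coverage.* Fix $f\in\mathcal F$. By Lemma 6(1), each $\log S_j$ is $(2/\delta_*)$-Lipschitz in the noise. The same holds for $\min_{|j|\le n}\log S_j$. These minima converge almost surely to the finite limit $\log S$, so their medians are bounded. Apply Gaussian concentration, pass to a subsequence along which the medians converge, and use Fatou's lemma. We obtain constants $0<\underline s<\bar s$, depending on $f$, with
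$$\bar s/\underline s=e^{4x/\delta_*},\qquad P_f(S\notin[\underline s,\bar s])\le2\bar\Phi(x).$$

Suppose $S\in[\underline s,\bar s]$ and $Lf\notin C$. Then $Lf\notin[-U_j^--t\underline s,\,U_j^++t\underline s]$ for some $j$ with $b_j\le2\bar s$. By Lemma 6(2), this has probability at most
$$a\sum_{n\ge0}\exp(-qe^{n\eta})\le a\Big(1+\frac1\eta\int_q^\infty\frac{e^{-y}}y\,dy\Big).$$
Since $e^{-y}\le1/(1+y)$, the integral is at most $\log(1+1/q)$. This proves (7). ∎

**Proof of Theorem 2(a).** Use one cell with $c_1=3.5$. Then $a<0.0004653$, $3.5<\delta_1<3.5001$ and $m(\delta_1)>1.6533$, so $A<2.1171$. Take $\eta=0.065$, $t=0.01$ and $x=2.7$. Then $q>0.00279$ and $\log(1+1/q)<5.89$. The right side of (7) is less than
$$0.00694+0.0004653\times91.7<0.05.$$
The factor in (8) is less than $1.02\times1.0672\times1.0409\times2.1171<2.4$. ∎

**Upper bound in Theorem 2(b).** Use Lemma 7 with $a=\alpha/(10z^2)$. Take $\eta=t=z^{-2}$ and $x=z_{1-\alpha/4}\sim z$. Then $\liminf q\ge e^{-4}/2$, and $\log(1+2e^4)<5$. So the right side of (7) is at most $\alpha$ for small $\alpha$. The factor in (8) is at most $1+(\frac52\log z+O(1))/z^2$. ∎

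## 6. Matching lower bounds

We construct a model in which many well-separated alternatives have the same least favorable null point. A test must divide its rejection probability at that point among them.

### The model

Fix $\gamma_1\in(0,\frac12)$, $\gamma_2\in[0,2)$ and $h>0$. All limits are as $z\to\infty$. Put
$$k=z^{\gamma_1},\quad J=\lceil z^{\gamma_2}\rceil,\quad D=\log z,\quad r=\frac{(z-h)k}{\sqrt{1+k^2}},\quad\rho^2=\frac{JD^2}4 .$$
Then $r\sim z$ and $\rho=o(r)$. For $1\le j\le J$, let $\sigma_j\in\{\pm1\}^J$ have its first $j$ entries equal to $+1$ and the rest equal to $-1$. In $\mathbb R^{1+J}$ define
$$\nu_j=\Big(\sqrt{r^2-\rho^2},\ \tfrac D2\sigma_j\Big),\qquad w=\frac kr\Big(-\frac{\rho^2}{\sqrt{r^2-\rho^2}},\ \tfrac D2\sigma_J\Big),\qquad\psi_j(\nu)=\frac kr\langle\nu_j,\nu\rangle .$$
Direct calculation gives $\|\nu_j\|=r$, $\|\nu_i-\nu_j\|^2=D^2|i-j|$, $\|w\|=o(k)$, and
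$$\langle w,\nu_j\rangle=-\frac{kD^2(J-j)}{2r}\in\Big[-\frac{2k\rho^2}r,\,0\Big].$$
Let $N_j=\operatorname{conv}\{\nu_1,\dots,\nu_j\}$. Checking at its vertices shows that
$$\psi_j(\nu_j-\nu)=\langle w,\nu_j-\nu\rangle\ge0\qquad(\nu\in N_j).\tag{9}$$

With $\Lambda=kr+2k\rho^2/r$, define the polyhedron
$$M=\big\{(x,\nu)\in\mathbb R\times\mathbb R^{1+J}:\ -\Lambda-\langle w,\nu\rangle\le x\le-\max\{0,\psi_1(\nu),\dots,\psi_J(\nu)\}\big\}.$$
It contains $0$ and every point $(-kr,\nu_j)$. Take
$$\mathcal F=\mathbb R\times M,\qquad K(\theta,x,\nu)=(\theta+x,\nu),\qquad L(\theta,x,\nu)=\theta,$$
and the chain $\mathcal G_j=\{(\theta,x,\nu)\in\mathcal F:\nu\in N_j\}$.

### Step 1: the benchmark

For $\nu\in N_J$ let $d_\nu(s)=\operatorname{dist}((s,\nu),M)$, and write
$$\{s:d_\nu(s)\le\delta\}=[-u^-(\nu,\delta),\,u^+(\nu,\delta)].$$
If $g$ has last component $\nu$, then $\Omega_g(\delta)=u^+(\nu,\delta)+u^-(\nu,\delta)$. We claim that this sum is maximized over $N_j$ at $\nu_j$.

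*Right endpoint.* The convex cone $M_j=\{(x,\nu):x\le-\max(0,\psi_j(\nu))\}$ contains $M$. For $s\ge-kr$, the point of $M_j$ nearest to $(s,\nu_j)$ is
$$\frac{(1-ks/r)_+}{1+k^2}\,(-kr,\nu_j).$$
The coefficient lies in $[0,1]$, so this point belongs to $M$. The distances to $M$ and $M_j$ therefore agree for these $s$. In particular,
$$d_{\nu_j}(s)=\sqrt{s^2+r^2}\qquad(s\ge r/k).\tag{10}$$
For $\nu\in N_j$, the vector $(-\psi_j(\nu_j-\nu),\,\nu_j-\nu)$ belongs to $M_j$ by (9). Adding it to a point cannot increase the distance to $M_j$. Hence
$$u^+(\nu,\delta)\le u^+(\nu_j,\delta)+\psi_j(\nu_j-\nu).\tag{11}$$
The half-space $x\le-\psi_j(\nu)$ also gives $u^+(\nu_j,\delta)\le-kr+\delta\sqrt{1+k^2}$.

*Left endpoint.* The half-space $x\ge-\Lambda-\langle w,\nu\rangle$ gives
$$u^-(\nu,\delta)\le\Lambda+\langle w,\nu\rangle+\delta\sqrt{1+\|w\|^2}.\tag{12}$$
Equality holds at $\nu=\nu_j$. Indeed, a point $(s,\nu_j)$ outside this half-space projects onto it at $(-\Lambda-\langle w,\nu'\rangle,\nu')$, where $\nu'=\nu_j+\tau w$ for some $\tau\ge0$. This projection lies in $M$, because its first coordinate is at most $-kr$, and $\psi_i(\nu')\le\psi_i(\nu_j)\le kr$ for every $i$.

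Now (9), (11) and (12) prove the claim. By the identity in (2) and the endpoint bounds,
$$B(\mathcal G_j)=\int\Phi(z-d_{\nu_j}(s))\,ds\le\frac{2k\rho^2}r+\Big(\sqrt{1+k^2}+\sqrt{1+\|w\|^2}\Big)H(z)=(1+o(1))kz.\tag{13}$$

### Step 2: reduction to a test

This is the usual Hunt–Stein averaging. Write $P_{s,j}$ and $E_{s,j}$ for probability and expectation under $N((s,\nu_j),\mathrm{Id})$. Let $C$ be honest. For each $\theta$,
$$\chi_\theta(y)=P\big(\theta\notin C(y+(\theta,0))\big)$$
is a level-$\alpha$ test of the hypothesis that the mean lies in $M$. Here the probability is over any randomization in $C$.

For each real $x$, some $g\in\mathcal G_j$ has $Kg=(x,\nu_j)$. For that $g$,
$$E_g|C|=\int(1-E_{x-\theta,j}\chi_\theta)\,d\theta.$$
Fix $Q>0$. Average over $j$ and over $x\in[-n,n]$, keep only $|\theta|\le n-Q$ and $|x-\theta|\le Q$, and let $n\to\infty$. We obtain
$$\frac1J\sum_j\sup_{g\in\mathcal G_j}E_g|C|\ge\inf_\chi\ \frac1J\sum_j\int_{-Q}^Q(1-E_{s,j}\chi)\,ds,\tag{14}$$
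where the infimum is over level-$\alpha$ tests of $M$. By the Neyman–Pearson lemma, each integrand is at least $\Phi(z-d_{\nu_j}(s))$. We next improve this bound on a window.

### Step 3: the cost of many alternatives

Write $d(s)=\sqrt{s^2+r^2}$, and let $W=\{s\ge r/k:d(s)\le z+h\}$. By (10), $d_{\nu_j}=d$ on $W$, and $d$ ranges there over $[z-h,z+h]$. On $W$ we have $0\le s^2-(r/k)^2\le4hz$. This is $o((r/k)^2)$ because $\gamma_1<1/2$. Therefore
$$1/d'(s)=d(s)/s=(1+o(1))k\ \text{ uniformly on }W,\qquad|W|=O(k).\tag{15}$$

Define $\zeta>0$ by $\zeta^2=z^2+2\log(kJ)$. Write $y=(y_0,y')$ with $y_0\in\mathbb R$, and put $t_j=\langle y',\nu_j\rangle/r$. Let $A_j$ be the set of $y$ such that

* $\nu_j$ is the unique nearest point to $y'$ among $\nu_1,\dots,\nu_J$, and
* $y_0^2+t_j^2\le\zeta^2$.

The sets $A_j$ are disjoint.

Under $P_{s,j}$, the first condition fails with probability at most $J\bar\Phi(D/2)=O(1/z)$. The variable $y_0^2+t_j^2$ has the law of $(d(s)+\xi)^2+\xi'^2$, with $\xi'$ an independent standard normal. This is at most $\zeta^2$ whenever $0\le d(s)+\xi\le\zeta-\xi'^2/\zeta$. Since $\Phi$ is 1-Lipschitz, uniformly on $W$,
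$$P_{s,j}(A_j)\ge\Phi(\zeta-d(s))-O(1/z).\tag{16}$$

Let $P_0=N(0,\mathrm{Id})$. On $A_j$,
$$\int_{\mathbb R}\frac{dP_{s,j}}{dP_0}\,ds=\sqrt{2\pi}\,e^{y_0^2/2+rt_j-r^2/2}\le\sqrt{2\pi}\,e^{(y_0^2+t_j^2)/2}\le\sqrt{2\pi}\,e^{\zeta^2/2}.$$
Since $0\in M$, we have $E_0\chi\le\alpha\le\phi(z)/z$. Disjointness of the $A_j$ gives
$$\frac1J\sum_j\int_WE_{s,j}[\chi1_{A_j}]\,ds\le\frac{\sqrt{2\pi}\,e^{\zeta^2/2}\alpha}J\le\frac kz.\tag{17}$$

On $W$, use $1-E_{s,j}\chi\ge P_{s,j}(A_j)-E_{s,j}[\chi1_{A_j}]$ together with (15)–(17). Off $W$, use the Neyman–Pearson bound. Letting $Q\to\infty$ in (14) and using (13),
$$\frac1J\sum_j\Big[\sup_{g\in\mathcal G_j}E_g|C|-B(\mathcal G_j)\Big]\ge\int_W\big[\Phi(\zeta-d(s))-\Phi(z-d(s))\big]\,ds-O(k/z).$$
We have $\zeta-z\sim(\gamma_1+\gamma_2)\log z/z\to0$. By (15), the right side equals
$$(1+o(1))\,(2\Phi(h)-1)(\gamma_1+\gamma_2)\,\frac{k\log z}z .$$
Divide by the upper bound in (13). For every honest $C$, some $j$ satisfies
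$$\frac{\sup_{g\in\mathcal G_j}E_g|C|}{B(\mathcal G_j)}\ge1+\big[(2\Phi(h)-1)(\gamma_1+\gamma_2)-o(1)\big]\frac{\log z}{z^2},$$
where the $o(1)$ does not depend on $C$.

### Conclusion

Take $\gamma_2=0$, so that $J=1$. Letting $\gamma_1\uparrow\frac12$ and $h\to\infty$ gives the lower bound in Theorem 1(b). Letting also $\gamma_2\uparrow2$ gives the lower bound in Theorem 2(b). This completes the proofs of both theorems. ∎

When $J=1$, Steps 2 and 3 need only the line $\{(\theta,-kr,\nu_1):\theta\in\mathbb R\}$. The functions $\omega_g^\pm$ are the same at every point $g$ of this line. The line therefore has the same moduli as any one of its points, for which $R=B$ by [1, Theorem 3.2]. This proves the third consequence stated in Section 2.
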